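\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}
\newcommand{\p}{\mathfrak p}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
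\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\title[Simple modules finite over an abelian nilradical]
{Simple Modules Finitely Generated over an Abelian Nilradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\n\) be an abelian nilradical of a parabolic subalgebra of a
complex simple Lie algebra \(\g\).  We classify the simple
\(\g\)-modules finitely generated over \(U(\n)\) by highest weight
modules and simple connections on Levi orbits or their double covers.
The only constraints on the connection occur in tube type: regularity
along a divisor and a quadratic relation on the monodromy.  We also
give a freeness criterion in every rank.
\end{abstract}

\maketitle

\section{Introduction}

Parabolic subalgebras with abelian nilradical correspond to the
Hermitian symmetric spaces, and occur in types \(A\), \(B\), \(C\),
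\(D\), \(E_6\) and \(E_7\).  The enveloping algebra of such a
nilradical is a polynomial ring.  The holomorphic discrete series and
the Wallach representations are finitely generated over this ring, and
so are many modules that have no weight vectors.

We work over \(\C\).  Let \(\g=\g_{-1}\oplus\g_0\oplus\g_1\) be a
finite-dimensional simple Lie algebra with a nontrivial grading, and
let \(z\) be the grading element.  Put
\[
 \n=\g_{-1},\qquad \lv=\g_0,\qquad n=\dim\n,\qquad
 V=\n^*\simeq\g_1,\qquad A=U(\n)=\C[V].
\]
A \(\g\)-module is \emph{\(A\)-finite} if it is finitely generated
over \(A\).  Fix a Cartan subalgebra of \(\lv\) and a Borel subalgebra
of \(\g\) lying between it and \(\lv\oplus\g_1\).  Let \(\alpha\) be
the simple root that is not a root of \(\lv\).  Let \(\Lambda\) be the
set of highest weights of the finite-dimensional simple
\(\lv\)-modules \(F(\lambda)\).  For \(\lambda\in\Lambda\), write
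\[
 N(\lambda)=U(\g)\otimes_{U(\lv\oplus\g_1)}F(\lambda)
\]
for the parabolic Verma module and \(L(\lambda)\) for its simple
quotient.

The connected subgroup \(G_0\subset\operatorname{Aut}\g\) with Lie
algebra \(\lv\) has finitely many orbits \(Y_0=\{0\},Y_1,\dots,Y_r\)
on \(V\), the last one being open.  The support of the \(A\)-module
\(L(\lambda)\) is the closure of one of them, denoted \(Y_\lambda\).
The grading is of \emph{tube type} if \(V\setminus Y_r\) is a
hypersurface \(Z=\{\Delta=0\}\).  In that case we put
\[
 \kappa_\lambda=\lambda(\alpha^\vee)+\frac nr .
\]

Modules that are free over a Cartan subalgebra were studied by Nilsson
\cite{Nilsson2016} through the weighting functor.  For Witt algebras,
Guo--Liu--L\"u--Zhao \cite{GLLZ} reduced their classification in
every finite rank to that of simple Weyl algebra modules.  For abelian
nilradicals, the existing classifications concern rank one.  Nilsson
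\cite{Nilsson2019} treated the parabolic subalgebras of maximal
dimension in \(\mathfrak{sl}(V)\).  Chen--Tan--Zhang \cite{CTZ}
treated types \(B\) and \(D\); their introduction describes further
rank-one work in types \(A\) and \(C\), and leaves arbitrary rank for
future study.  Here we allow every type and every rank, and we do not
assume that the module is free or torsion-free.

A \emph{flat bundle} is an algebraic vector bundle with an integrable
connection.  In Section~\ref{sec:local} we attach to each
\(\lambda\in\Lambda\) a connected \'etale cover
\(\pi\colon X_\lambda\to Y_\lambda\) of degree one or two; degree two
can occur only in types \(B\) and \(C\).  For a flat bundle \(P\) on
\(X_\lambda\), the generic stalk \(T_\lambda(P)\) of
\(L(\lambda)\otimes P\) is a \(\g\)-module.  Let \(S(\lambda,P)\) be
its socle.

If the grading is of tube type and \(Y_\lambda=Y_r\), call \(P\)
\emph{admissible} when \(\pi_*P\) has regular singularities along
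\(Z\) and the monodromy \(\tau\) of its horizontal sections around
\(Z\) satisfies
\begin{equation}\label{eq:hecke}
 (\tau-1)\bigl(\tau-e^{-2\pi i\kappa_\lambda}\bigr)=0 .
\end{equation}
In all other cases, call every \(P\) admissible.  No condition is
imposed at infinity.

\begin{theorem}\label{thm:main}
Let \(\Lambda_0\subset\Lambda\) contain exactly one weight for each of
the primitive ideals \(\Ann L(\lambda)\), \(\lambda\in\Lambda\).  Then
\[
 (\lambda,P)\longmapsto S(\lambda,P)
\]
is a bijection from the pairs in which \(\lambda\in\Lambda_0\) and
\(P\) is a simple admissible flat bundle on \(X_\lambda\), taken up to
isomorphism, onto the isomorphism classes of simple \(A\)-finite
\(\g\)-modules.
\end{theorem}

\begin{corollary}\label{cor:free}
Suppose that the grading is not of tube type.  A \(\g\)-module is
simple and free of finite rank over \(U(\n)\) if and only if it is
isomorphic to
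\[
 N(\lambda)\otimes_AP,
\]
where \(N(\lambda)\) is simple and \(P\) is a simple module over the
Weyl algebra of \(V\), finitely generated over \(A\).  The module
determines \(\lambda\) and the isomorphism class of \(P\).
\end{corollary}

The equalities among the ideals \(\Ann L(\lambda)\) are known
\cite{Jantzen1983}, as is the criterion for simplicity of
\(N(\lambda)\) \cite{Jantzen1977}.  In tube type,
Theorem~\ref{thm:tube-free} reduces the freeness of \(S(\lambda,P)\)
to the Jordan form of \(\tau\) and the freeness of two modules that
depend only on \(\lambda\).

The proof first transfers the annihilator of a simple \(A\)-finite
module to a highest weight module.  Casselman's Jacquet functor
\cite{Casselman} does here what the weighting functor does in
\cite{Nilsson2016,GLLZ}.  We then show that the localized primitive
quotient is a full matrix ring over the differential operators on the
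function field of \(X_\lambda\).  For Wallach representations, global
statements of this kind are due to Levasseur--Stafford \cite{LS} and
Joseph \cite{Joseph}.  As in Block's work on \(\mathfrak{sl}_2\)
\cite{Block}, a simple module is the socle of its localization.  It
remains to decide when this socle is \(A\)-finite.  In tube type we
reduce that question to the Bessel operators of Jordan theory
\cite{FK}, which produce the relation \eqref{eq:hecke}.

\section{Twisting by modules over the Weyl algebra}
\label{sec:twist}

Fix a basis \(x_1,\dots,x_n\) of \(\n\).  Let \(\D\) be the Weyl
algebra generated by \(A\) and the derivations
\(\partial_i=\partial/\partial x_i\).  The maps
\(\delta_i(u)=[u,x_i]\) are commuting locally nilpotent derivations of
\(U=U(\g)\).  In multi-index notation,
\begin{equation}\label{eq:taylor}
 uf=\sum_\gamma\frac1{\gamma!}(\partial^\gamma f)\,\delta^\gamma(u),
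 \qquad u\in U,\quad f\in A.
\end{equation}
Hence \(\ad f\) is locally nilpotent, and every multiplicative subset
of \(A\) is an Ore set in \(U\).  The localization of a \(\g\)-module
at a prime of \(A\) is therefore a \(\g\)-module, on which \(U\) acts
by differential operators.

The next definition is the usual action of differential operators on a
tensor product with a connection; see \cite[\S2]{BO}.  Closely related
\(\mathfrak{sl}_{n+1}\)-modules appear in \cite{GN}.

\begin{definition}
For a \(\g\)-module \(N\) and a \(\D\)-module \(P\), let \(u\in U\)
act on \(N\otimes_AP\) by
\begin{equation}\label{eq:twist}
 u(y\otimes p)=\sum_\gamma\frac1{\gamma!}\,
 \delta^\gamma(u)y\otimes\partial^\gamma p .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:twist}
Formula \eqref{eq:twist} defines a \(\g\)-module annihilated by
\(\Ann N\).  For every finite-dimensional \(\g\)-module \(E\),
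\[
 (N\otimes E)\otimes_AP\simeq(N\otimes_AP)\otimes E .
\]
\end{lemma}

\begin{proof}
Put \(\Theta=\sum_ix_i\otimes\partial_i\).  The map
\[
 u\longmapsto e^{-\ad\Theta}(u\otimes1)
 =\sum_\gamma\frac1{\gamma!}\,\delta^\gamma(u)\otimes\partial^\gamma
\]
is an algebra homomorphism, so \eqref{eq:twist} defines an action on
\(N\otimes_\C P\).  The identities \(ux_i=x_iu+\delta_i(u)\) and
\([\partial^\gamma,x_i]=\gamma_i\partial^{\gamma-e_i}\) show that it
commutes with \(x_i\otimes1-1\otimes x_i\).  It therefore descends to
\(N\otimes_AP\).  The ideal \(\Ann N\) is stable under the
\(\delta_i\), so it acts by zero.

On \(N\otimes E\otimes P\), indicate by a superscript the factor on
which an operator acts.  The operator
\(\Theta_E=\sum_ix_i^E\partial_i^P\) is nilpotent.  Conjugation by
\(e^{\Theta_E}\) sends \(x_i^N+x_i^E-x_i^P\) to \(x_i^N-x_i^P\).  For
\(u\in\g\), it fixes the action of \(e^{-\ad\Theta}(u\otimes1)\) on
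\(N\otimes P\) and sends its action on \(E\otimes P\) to \(u^E\).
Thus \(e^{\Theta_E}\) induces the stated isomorphism.
\end{proof}

The representation \(V\) is one of the following: rectangular,
symmetric or skew-symmetric matrices; the vector representation of
\(\C^\times\times\mathrm{SO}_m\), \(m\ge3\); a half-spin
representation of \(\C^\times\times\mathrm{Spin}_{10}\); the
\(27\)-dimensional representation of \(\C^\times\times E_6\).  We use
the following standard facts, which can be read off from this list;
see \cite{RRS,MRS} and \cite[\S5]{LW}.  Normalize the invariant form
on \(\g\) so that long roots have squared length \(2\).  The root
\(\alpha\) is long.
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item The closure of \(Y_k\) is \(Y_0\cup\dots\cup Y_k\).  The
boundary of \(Y_k\) has codimension at least two in this closure,
unless \(k=r\) and the grading is of tube type.
\item Stabilizers in \(G_0\) have at most two connected components,
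and are connected outside types \(B\) and \(C\).
\item In tube type, \(\Delta\) is an irreducible semi-invariant of
degree \(r\), and \(\{\Delta=1\}\) is simply connected.  Each
\(w\in Y_r\subset\g_1\) belongs to an \(\mathfrak{sl}_2\)-triple
\((w,2z,w^-)\) with \(w^-\in\n\), and \((z,z)=r/2\).
\end{enumerate}

We also need to twist by connections that are defined only on an orbit
\(Y\).  Let \(\p\subset A\) be the ideal of \(\overline Y\), let
\(K=\C(Y)\), and let \(m=\dim Y\).  A \emph{differential
\(K\)-module} is a finite-dimensional \(K\)-space with an integrable
connection.

Given \(w\in Y\), renumber the \(x_i\) so that
\(t=(t_1,\dots,t_m)=(x_1,\dots,x_m)\) are \'etale coordinates on \(Y\)
at \(w\).  We call such a \(t\) \emph{adapted} at \(w\).  By
\'etaleness there are unique \(\C[t]\)-algebra sections
\(\OO_{Y,w}\to A_w/\p^jA_w\) and \(K\to A_\p/\p^jA_\p\) for all \(j\).
They identify the completion of \(A_\p\) with
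\(K[[s_{m+1},\dots,s_n]]\), where \(s_j\) is the difference between
\(x_j\) and its image in \(K\).  On \(K\), the derivation
\(\partial_i\) is \(\partial/\partial t_i\) for \(i\le m\) and zero
for \(i>m\).

By Taylor's formula in the \(s_j\), a flat bundle on the formal
neighbourhood of \(Y\) is locally induced from its sections killed by
\(\partial_{m+1},\dots,\partial_n\).  So restriction to \(Y\) is an
equivalence from flat bundles on the formal neighbourhood to flat
bundles on \(Y\), and the same holds at the generic point.  In
particular, a differential \(K\)-module \(Q\) has a canonical lift
\(\widehat Q\), which equals \(K[[s]]\otimes_KQ\) for every adapted
\(t\).  For a \(\g\)-module \(N\) killed by a power of \(\p\), put
\begin{equation}\label{eq:formal-twist}
 N[Q]=N\otimes_A\widehat Q=N_\p\otimes_KQ .
\end{equation}
This \(\g\)-module does not depend on \(t\).  If \(Y=Y_r\), it is
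simply \(N\otimes_AQ\).

\section{Completion and localization}
\label{sec:local}

\subsection{Jacquet modules and annihilators}

Let \(M\) be \(A\)-finite.  Since \(\g\,\n^jM\subset\n^{j-1}M\), the
completion \(\widehat M=\varprojlim M/\n^jM\) is a \(\g\)-module.  Let
\(J(M)\) be the submodule of \(z\)-finite vectors in \(\widehat M\).
The following lemma is a form of Casselman's argument
\cite{Casselman}.

\begin{lemma}\label{lem:jacquet}
\begin{enumerate}
\item The module \(J(M)\) is \(A\)-finite with completion
\(\widehat M\).  It has finite length, and its composition factors
have the form \(L(\lambda)\), \(\lambda\in\Lambda\).
\item The functor \(J\) is exact, and \(J(M)=0\) only if \(M=0\).
Hence \(M\) has finite length.
\item \(M\) is free over \(A\) if and only if \(J(M)\) is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\Sigma\) be the finite set of eigenvalues of \(z\) on
\(M/\n M\).  The eigenvalues on \(\n^jM/\n^{j+1}M\) lie in
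\(\Sigma-j\).  Thus \(\widehat M\) is the product of
finite-dimensional generalized eigenspaces of \(z\), and \(J(M)\) is
their sum.  The eigenspaces with eigenvalue in \(\Sigma+\Z_{\ge0}\)
span a finite-dimensional \((\lv\oplus\g_1)\)-module, which generates
\(J(M)\) over \(A\).  So \(J(M)\) has completion \(\widehat M\) and is
a quotient of a module with a finite parabolic Verma flag.  This
proves (i).

Completion and passage to generalized eigenspaces are exact.  The
ideal \(\Ann_AM\) is \(\lv\)-stable, so the support of a nonzero \(M\)
is closed and \(G_0\)-stable and therefore contains \(0\).  This
proves (ii).

The Fitting ideals of \(M\) are \(\lv\)-stable as well.  Hence \(M\)
is locally free if and only if it is free at \(0\), that is, if and
only if \(\widehat M\) is free.  The same applies to \(J(M)\), and
(iii) follows from (i) and the Quillen--Suslin theorem.
\end{proof}

\begin{proposition}\label{prop:ann}
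Let \(M\) be simple and \(A\)-finite.  Then \(\Ann M=\Ann L(\lambda)\)
for some \(\lambda\in\Lambda\).  If \(\p\) is the ideal of
\(\overline{Y_\lambda}\), then a power of \(\p\) kills \(M\), and
\(M\) embeds in \(M_\p\).
\end{proposition}

\begin{proof}
The map \(M\to\widehat M\) is nonzero, hence injective.  Both \(M\)
and \(J(M)\) are dense in \(\widehat M\), so \(\Ann M=\Ann J(M)\).
This prime ideal contains a product of the annihilators of the
composition factors of \(J(M)\), and is contained in each of them.  It
therefore equals one of them.  In particular,
\(\Ann_AM=\Ann_AL(\lambda)\) has radical \(\p\).

For \(f\in A\setminus\p\), the \(f\)-power torsion of \(M\) is a
submodule, because \(\ad f\) is locally nilpotent.  No power of \(f\)
kills \(M\), so this submodule is proper, and hence zero.
\end{proof}

\subsection{The localized primitive quotient}

Fix \(\lambda\in\Lambda\), and let \(\p\), \(K\) and \(m\) refer to
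\(Y=Y_\lambda\).  Put
\[
 L=L(\lambda),\qquad \LL=L_\p,\qquad R=(U/\Ann L)_\p .
\]
Then \(\LL\) is a faithful simple \(R\)-module.  Its socle as a
\(\g\)-module is \(L\), so \(\End_R\LL=\C\).

Choose \(t\) adapted at a point \(w\in Y\).  This gives an embedding
\(K\subset R\), and \(\dim_K\LL<\infty\).  Since \(\lv\) spans the
tangent space \(T_wY\), there are elements
\[
 \nabla_1,\dots,\nabla_m\in A_w\cdot\lv
 \qquad\text{with}\qquad[\nabla_i,t_j]=\delta_{ij}.
\]
By uniqueness of extensions of derivations,
\([\nabla_i,f]=\partial f/\partial t_i\) for all \(f\in K\).

If the stabilizer of \(w\) is disconnected, let \(\widetilde Y\) be
the quotient of \(G_0\) by its identity component.  This is a
connected double cover of \(Y\).  Write
\(\widetilde K=\C(\widetilde Y)=K\oplus K_-\), where \(K_-\) is the
\((-1)\)-eigenspace of the Galois involution \(\sigma\).

\begin{theorem}\label{thm:local}
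There is a field \(K'\subset R\) containing \(K\), isomorphic over
\(K\) to \(K\) or \(\widetilde K\), such that \(R\) is the ring of all
differential operators on the \(K'\)-space \(\LL\).
\end{theorem}

\begin{proof}
By \eqref{eq:taylor}, \(R\) lies in the ring
\(\bigoplus_\gamma\End_K(\LL)\nabla^\gamma\) of differential operators
on the \(K\)-space \(\LL\).  Put \(C=R\cap\End_K\LL\).  Iterated
commutators with the \(t_j\) show that the coefficients of top order
of any element of \(R\) lie in \(C\).  Induction on the order gives
\begin{equation}\label{eq:pbw}
 R=\bigoplus_\gamma C\,\nabla^\gamma .
\end{equation}

We claim that the finite-dimensional \(K\)-algebra \(C\) is simple.
Let \(\mathfrak r\) be its radical, with \(\mathfrak r^k=0\), and let
\(d\) be one of its derivations \(\ad\nabla_i\).  For
\(a_1,\dots,a_k\in\mathfrak r\),
\[
 0=d^k(a_1\cdots a_k)\equiv k!\,d(a_1)\cdots d(a_k)\pmod{\mathfrak r}.
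\]
So the ideal \(\mathfrak r+d\mathfrak r\) is nilpotent, and
\(d\mathfrak r\subset\mathfrak r\).  Thus \(\mathfrak r\LL\) is a
proper \(R\)-submodule of \(\LL\), and \(\mathfrak r=0\).  Derivations
kill central idempotents, so those of \(C\) lie in \(\End_R\LL=\C\).
This proves the claim.

The commutant \(C'=\End_C\LL\) is then also simple, and
\(C=\End_{C'}\LL\).  The derivations \(\ad\nabla_i\) preserve \(C'\).
They commute on \(C'\) because \([\nabla_i,\nabla_j]\in C\).  So
\(C'\) is a differential \(K\)-module, whose horizontal elements form
\(\End_R\LL=\C\).

We next determine this differential module.  The image of \(A_\p\)
lies in \(C\).  Hence \(C'\) acts on \(\overline\LL=\LL/\p\LL\), and
it acts faithfully because it is simple.  For \(\xi\in\lv\), the
element \(\xi-\sum_i[\xi,t_i]\nabla_i\) commutes with all \(t_j\) and
so lies in \(C\).  Therefore
\begin{equation}\label{eq:covariant}
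 [\xi,\varphi]=\sum_i[\xi,t_i]\,[\nabla_i,\varphi],\qquad\varphi\in C'.
\end{equation}
Thus \(C'\) is an \(\lv\)-stable \(K\)-subspace of
\(\End_K\overline\LL\), and \(\lv\) acts on it by covariant
differentiation along its vector fields on \(Y\).

The \(\lv\)-module \(\End_A(L/\p L)\) embeds in
\(\Hom_\C(F(\lambda),L/\p L)\).  It is therefore locally finite with
weights in the root lattice, and the action integrates to \(G_0\).  So
\(\End_K\overline\LL\) is the generic fibre of a homogeneous vector
bundle on \(Y\).  As \(G_0\) is connected, the \(\lv\)-stable subspace
\(C'\) is the generic fibre of a homogeneous subbundle.  By
\eqref{eq:covariant}, the Lie algebra of each stabilizer acts
trivially on the corresponding fibre of this subbundle.  The subbundle
and its connection thus come from a representation of the component
group.  By (O2),
\[
 C'=C'_+\oplus C'_-,
\]
where \(C'_+\) is a sum of copies of \(K\) and \(C'_-\) is a sum of
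copies of \(K_-\).  If the stabilizer is connected, \(C'_-=0\).

The horizontal elements of \(C'\) are the scalars, so \(C'_+=K\).
Multiplication is horizontal, so \(C'_-C'_-\subset K\).  Suppose that
\(C'_-\ne0\).  Then \(C'_-C'_-\ne0\), for otherwise \(C'_-\) would be
a nilpotent ideal.  Hence \(C'_-\) contains a unit and has dimension
one.  It follows that \(C'\) is a quadratic extension of \(K\) whose
odd part is isomorphic to \(K_-\) as a differential module, and so
\(C'\simeq\widetilde K\).

In both cases \(K'=C'\) is a field, and \(C=\End_{K'}\LL\) contains
it.  The derivation \(\ad\nabla_i\) of \(K'\) is the unique extension
of \(\partial/\partial t_i\).  The theorem now follows from
\eqref{eq:pbw}.
\end{proof}

Thus \(R\) is a matrix ring over the simple ring of differential
operators on \(K'\).  Let \(X_\lambda\) be \(Y\) or \(\widetilde Y\),
so that \(K'=\C(X_\lambda)\).  For a differential \(K'\)-module \(P\),
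define
\[
 T_\lambda(P)=\LL\otimes_{K'}P,
\]
where \(C\) acts on the first factor and the \(\nabla_i\) act by the
Leibniz rule.  By Morita equivalence, \(T_\lambda\) is an equivalence
from differential \(K'\)-modules onto the \(R\)-modules finitely
generated over \(A_\p\).  For a flat bundle on \(X_\lambda\), we apply
\(T_\lambda\) to its generic fibre.

Formula \eqref{eq:twist} remains valid for \(u\in R\).  Apply it to
\eqref{eq:formal-twist}.  The derivations \(\partial_j\), \(j>m\),
kill \(Q\), while \(\delta_j(C)=0\) and
\(\delta_j(\nabla_i)=\delta_{ij}\) for \(j\le m\).  We obtain
\begin{equation}\label{eq:compare}
 L[Q]\simeq T_\lambda(K'\otimes_KQ).
\end{equation}

\begin{remark}\label{rem:choice}
By \eqref{eq:compare}, \(X_\lambda=\widetilde Y\) if and only if
\(L[K_-]\simeq\LL\), so \(X_\lambda\) does not depend on \(t\).  If
\(K'=K\), then \(T_\lambda(P)=L[P]\) does not depend on \(t\) either.
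If \(K'=\widetilde K\) and we regard \(P\) as a differential
\(K\)-module, then
\[
 L[P]\simeq T_\lambda(P)\oplus T_\lambda(\sigma^*P).
\]
Hence a change of \(t\) can at most replace the label \(P\) of a
simple \(R\)-module by \(\sigma^*P\).  This does not change \(P\) as a
differential \(K\)-module.  In Theorem~\ref{thm:main}, we fix \(t\)
and the isomorphism \(K'\simeq\C(X_\lambda)\) for each \(\lambda\).
\end{remark}

\section{Proof of the main theorem}

Let \(\MM\) be a \(U_\p\)-module of finite length over \(A_\p\).  A
\emph{\(\g\)-lattice} in \(\MM\) is an \(A\)-finite \(\g\)-submodule
\(M\) with \(M_\p=\MM\).

\begin{lemma}\label{lem:lattice}
The existence of a \(\g\)-lattice is preserved by subquotients, finite
direct sums, and tensor products with finite-dimensional
\(\g\)-modules.  If \(\MM\) has a \(\g\)-lattice, it has a smallest
one.  If moreover \(\MM\) is simple over \(U_\p\), the smallest
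lattice is simple and lies in every nonzero \(\g\)-submodule.
\end{lemma}

\begin{proof}
For subquotients and sums, take intersections, images and sums of
lattices.  For tensor products, note that \(M\otimes E\) has a finite
filtration by \(A\)-submodules with factors \(M\).  An intersection of
two lattices is a lattice, so a smallest lattice exists by
Lemma~\ref{lem:jacquet}(ii).  If \(\MM\) is simple, every nonzero
\(\g\)-submodule localizes to \(\MM\), and so meets a lattice in a
lattice.
\end{proof}

\subsection{Extension over the orbit}

\begin{proposition}\label{prop:smooth}
Let \(P\) be a simple differential \(K'\)-module.  If \(T_\lambda(P)\)
has a \(\g\)-lattice, then \(P\) is the generic fibre of a flat bundle
on \(X_\lambda\).  The converse holds if the boundary of \(Y\) has
codimension at least two in \(\overline Y\).
\end{proposition}

\begin{proof}
Let \(M\) be a \(\g\)-lattice, let \(w\in Y\), and put
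\(\OO=\OO_{Y,w}\).  By Remark~\ref{rem:choice}, we may take \(t\)
adapted at \(w\).  Then \(L_w\) and \(M_w\) are finitely generated
\(\OO\)-modules stable under the \(\nabla_i\).  So
\(\Hom_\OO(L_w,M_w)\) is finitely generated, is stable under the
\(\ad\nabla_i\), and spans \(\Hom_K(\LL,T_\lambda(P))\).  The map
\(p\mapsto(y\mapsto y\otimes p)\) embeds \(P\) in the latter space and
carries \(\partial/\partial t_i\) to \(\ad\nabla_i\).

Hence \(P\) is spanned by a finitely generated \(\OO\)-submodule
stable under all derivations of \(\OO\).  Such a submodule is free.
It is also unique, because horizontal rational sections of a flat
bundle are regular.  These submodules therefore glue to a flat bundle
on \(Y\).  By uniqueness again, the bundle is stable under
\(\pi_*\OO_{X_\lambda}\), so it comes from \(X_\lambda\).

Conversely, let \(P\) come from a flat bundle on \(X_\lambda\).  Lift
its direct image to the formal neighbourhood of \(Y\) in
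\(V^\circ=V\setminus(\overline Y\setminus Y)\), and tensor the lift
with \(L\).  This gives a coherent sheaf \(\mathcal G\) on
\(V^\circ\), with the action \eqref{eq:twist} and with stalk \(L[P]\)
at \(\p\).  Locally \(\mathcal G\) is a sum of copies of \(L\), so its
only associated point is \(\p\).

We use Grothendieck's coherence criterion \cite[\S5.11]{EGA}: the
direct image of a coherent sheaf under an open immersion of varieties
is coherent if the closure of each associated point meets the
complement in codimension at least two.  Thus
\(\Gamma(V^\circ,\mathcal G)\) is \(A\)-finite.  It spans \(L[P]\)
because \(V^\circ\) is quasi-affine.  So \(L[P]\) has a
\(\g\)-lattice, and hence so does its summand \(T_\lambda(P)\).
\end{proof}

\subsection{The boundary divisor}

In this subsection the grading is of tube type and \(Y=Y_r\).  Thus
\(\p=0\) and \(K=\C(V)\).  We say that a differential \(K\)-module
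\(Q\) satisfies \((\mathrm H_\lambda)\) if it comes from a flat bundle
on \(Y\) that has regular singularities along \(Z\) and satisfies
\eqref{eq:hecke}.

Let \(\mu\) be a character of \(\lv\), so that \(N(\mu)=A\) and
\(N(\mu)[Q]=Q\).  For \(\xi\in\lv\), let \(\xi_V\) be the derivation
\(\ad\xi\) of \(A\).  By \eqref{eq:twist}, \(\xi\) acts on \(Q\) as
\(\xi_V+\mu(\xi)\), and \(v\in\g_1\) acts as the Bessel operator
\[
 B_v=\frac12\sum_{i,j}b_{ij}\partial_i\partial_j
     +\sum_i\mu([v,x_i])\,\partial_i,
 \qquad b_{ij}=[[v,x_i],x_j]\in\n .
\]
Write \(\partial_v\) for the derivative in the direction \(v\).  The
second identity below is classical \cite[Chapter~XV]{FK}; we include a
proof to fix the normalization.

\begin{lemma}\label{lem:bessel}
For \(v\in\g_1\) and \(s\in\C\),
\begin{align}
 \sum_i(\partial_i\Delta)\,[v,x_i]_V&=-2\Delta\,\partial_v,
 \label{eq:log}\\
 \Delta^{-s}B_v\Delta^s
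 &=B_v-2s\,\partial_v-s(s-\kappa_\mu)\frac{\partial_v\Delta}{\Delta}.
 \label{eq:bessel}
\end{align}
\end{lemma}

\begin{proof}
Every character of \(\lv\) is a multiple of \((z,\cdot)\).  Evaluation
at \(z\) or \(\alpha^\vee\) gives, for \(\xi\in\lv\) and \(w\in Y\),
\begin{gather*}
 (d\log\Delta)_w([\xi,w])=2(z,\xi),\qquad
 \tr(\ad\xi|_\n)=-\frac{2n}r(z,\xi),\\
 \mu(\xi)=\mu(\alpha^\vee)(z,\xi).
\end{gather*}
Put \(\ell_i=\partial_i\log\Delta\).  Since
\(2(z,\xi)=(w^-,[\xi,w])\) and \([\lv,w]=\g_1\), we get
\(\sum_i\ell_i(w)x_i=w^-\).  Hence
\((z,[v,w^-])=(v,w^-)=\partial_v\log\Delta\) at \(w\).

As \([w,v]=0\), we have \([w,[v,w^-]]=[v,2z]=-2v\).  Therefore
\[
 \sum_i\ell_i(w)\,b_{ij}(w)=([[v,w^-],x_j],w)=-2(x_j,v).
\]
This proves \eqref{eq:log}, and gives
\(\sum_{i,j}b_{ij}\ell_i\ell_j=-2\,\partial_v\log\Delta\).  Applying
\(\partial_j\) to the last display and summing over \(j\) gives
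\[
 \sum_{i,j}b_{ij}\,\partial_j\ell_i
 =-\tr(\ad[v,w^-]|_\n)=\frac{2n}r\,\partial_v\log\Delta .
\]
Finally,
\(\sum_i\mu([v,x_i])\ell_i=\mu(\alpha^\vee)\,\partial_v\log\Delta\).
Substituting \(\partial_i+s\ell_i\) for \(\partial_i\) in \(B_v\)
yields \eqref{eq:bessel}.
\end{proof}

\begin{lemma}\label{lem:scalar}
Suppose that \(\kappa=\kappa_\mu\) is zero or is not an integer.  Then
\(N(\mu)[Q]\) has a \(\g\)-lattice if and only if \(Q\) satisfies
\((\mathrm H_\mu)\).
\end{lemma}

\begin{proof}
Let \(\OO\) be the local ring of \(V\) at the generic point of \(Z\).
After renumbering, \(\Delta,x_2,\dots,x_n\) are \'etale coordinates
there.  Let \(\theta=\Delta\,\partial/\partial\Delta\) and
\(\partial'_2,\dots,\partial'_n\) be the corresponding basis of
logarithmic vector fields.  A \emph{logarithmic lattice} is a finitely
generated \(\OO\)-submodule \(\Omega\) that spans \(Q\) and is stable
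under these fields.  Its \emph{residue} \(\rho\) is the action of
\(\theta\) on \(\Omega/\Delta\Omega\).

Write
\[
 B_v=-\frac{\partial_v\Delta}\Delta\,\theta(\theta-\kappa)+B'_v .
\]
By \eqref{eq:bessel},
\(B'_v(\Delta^sf)=\Delta^s(B_v-2s\partial_v)f\) for all \(s\) and all
\(f\in\C[x_2,\dots,x_n]\).  The right side lies in
\(\Delta^s\OO[s]\).  Hence \(B'_v\) is an \(\OO\)-linear combination
of monomials in \(\theta\) and the \(\partial'_j\).  Since some
\(\partial_v\Delta\) is a unit of \(\OO\), a logarithmic lattice is
\(\g\)-stable if and only if
\begin{equation}\label{eq:residue}
 \rho(\rho-\kappa)=0 .
\end{equation}

Let \(M\) be a \(\g\)-lattice.  It is stable under the fields
\(\xi_V\), which span the tangent bundle of \(Y\).  So \(Q\) comes
from a flat bundle on \(Y\).  The \(\xi_V\) also span the tangent
space of \(Z\) at its generic point, by (O1).  Together with
\eqref{eq:log}, this shows that they generate all logarithmic vector
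fields over \(\OO\).  Thus \(\OO M\) is a \(\g\)-stable logarithmic
lattice, and \eqref{eq:residue} holds.

Conversely, suppose that \(Q\) comes from a flat bundle on \(Y\) and
has a logarithmic lattice \(\Omega\) satisfying \eqref{eq:residue}.
Then \(\Gamma(Y,Q)\cap\Omega\) is \(\g\)-stable and spans \(Q\).  It
is \(A\)-finite, since it lies in the reflexive hull of a finitely
generated \(A\)-submodule of \(Q\).

It remains to compare \eqref{eq:residue} with \eqref{eq:hecke}.  By
\cite[Chapter~II, \S\S4--5]{Deligne}, \(Q\) is regular singular along
\(Z\) if and only if it has a logarithmic lattice.  The eigenvalues of
the residue can then be placed in any given set of representatives of
\(\C/\Z\), and for such a lattice \(\tau\) is conjugate to
\(e^{-2\pi i\rho}\).  By hypothesis, some set of representatives
contains both \(0\) and \(\kappa\).  So the two conditions are
equivalent.
\end{proof}

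\begin{proposition}\label{prop:tube}
Let \(Y_\lambda=Y_r\).
\begin{enumerate}
\item For a differential \(K\)-module \(Q\), the module \(L[Q]\) has a
\(\g\)-lattice if and only if \(Q\) satisfies \((\mathrm H_\lambda)\).
\item For a simple differential \(K'\)-module \(P\), the module
\(T_\lambda(P)\) has a \(\g\)-lattice if and only if \(P\) satisfies
\((\mathrm H_\lambda)\) as a differential \(K\)-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(\lambda_-\) be the lowest weight of \(F(\lambda)\).  Let \(\mu\)
be any character of \(\lv\) with
\((\mu-\lambda_-)(\alpha^\vee)\in\Z_{\ge0}\).  Then \(\lambda_--\mu\)
is the lowest weight of a finite-dimensional simple \(\g\)-module
\(E\), and \(F(\mu)\otimes E/\g_1E\simeq F(\lambda)\).  The tensor
identity gives a surjection
\[
 N(\mu)\otimes E\longrightarrow L .
\]
The adjoint map \(N(\mu)\to L\otimes E^*\) is nonzero.  It is
injective, because \(N(\mu)=A\) and \(L\otimes E^*\) is torsion-free
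over \(A\).  Twist both maps by \(Q\).  By Lemmas~\ref{lem:twist}
and~\ref{lem:lattice}, \(L[Q]\) has a \(\g\)-lattice if and only if
\(N(\mu)[Q]\) has one.

Choose a character \(\mu_0\) such that
\(\kappa_{\mu_0}\equiv\kappa_\lambda\pmod\Z\) and \(\kappa_{\mu_0}\)
is zero or is not an integer.  The preceding argument used only that
\(L\) is a nonzero torsion-free quotient of \(N(\lambda)\).  So it
also applies to \(N(\mu_0)\), and a single sufficiently large \(\mu\)
serves for both modules.  Now (i) follows from Lemma~\ref{lem:scalar}.

Since \(T_\lambda(P)\) is a summand of \(L[P]\), the condition in (ii)
is sufficient.  Conversely, suppose that \(T_\lambda(P)\) has a
\(\g\)-lattice, and let \(Q\subset P\) be a simple differential
\(K\)-submodule.  Then \(K'\otimes_KQ\) maps onto \(P\), and we have
surjections
\[
 N(\mu)[Q]\otimes E\longrightarrow L[Q]\longrightarrow T_\lambda(P).
\]
The adjoint map \(N(\mu)[Q]\to T_\lambda(P)\otimes E^*\) is nonzero.
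Its kernel is an \(\lv\)-stable \(K\)-subspace of \(Q\), hence a
differential submodule, hence zero.  Therefore \(N(\mu)[Q]\) has a
\(\g\)-lattice, and so does \(L[Q]\).  By \eqref{eq:compare},
\(L[K'\otimes_KQ]\) is a sum of \([K':K]\) copies of \(L[Q]\).  Its
quotient \(L[P]\) thus has a \(\g\)-lattice, and (i) applies.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passage to the generic fibre is fully faithful on flat bundles, and a
flat bundle is simple if and only if its generic fibre is.  By (O1)
and Propositions~\ref{prop:smooth} and~\ref{prop:tube}, for a simple
differential \(K'\)-module \(P\), the module \(T_\lambda(P)\) has a
\(\g\)-lattice exactly when \(P\) comes from an admissible flat
bundle.

Let \(P\) be simple and admissible.  Then \(T_\lambda(P)\) is a simple
\(R\)-module.  By Lemma~\ref{lem:lattice}, its socle \(S(\lambda,P)\)
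is simple and \(A\)-finite, with localization \(T_\lambda(P)\).  An
element of \(\Ann S(\lambda,P)\) kills this localization by
\eqref{eq:taylor}.  Since \(R\) is a simple ring, we get
\(\Ann S(\lambda,P)=\Ann L(\lambda)\).  So \(S(\lambda,P)\) determines
\(\lambda\in\Lambda_0\).  It also determines \(T_\lambda(P)\), and
hence \(P\).

Conversely, let \(M\) be simple and \(A\)-finite.  By
Proposition~\ref{prop:ann}, \(\Ann M=\Ann L(\lambda)\) for some
\(\lambda\in\Lambda_0\), and \(M\) is a \(\g\)-lattice in the simple
\(R\)-module \(M_\p\).  By Theorem~\ref{thm:local},
\(M_\p\simeq T_\lambda(P)\) with \(P\) simple.  Then \(P\) is
admissible by the first paragraph, and \(M\simeq S(\lambda,P)\).
\end{proof}

\subsection{Freeness}

The module \(S(\lambda,P)\) is torsion-free over \(A\) exactly when
\(Y_\lambda=Y_r\).  Since \(L(\lambda)/\n L(\lambda)=F(\lambda)\), the
module \(L(\lambda)\) is free exactly when \(N(\lambda)\) is simple.

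\begin{proof}[Proof of Corollary~\ref{cor:free}]
Let \(Y_\lambda=Y_r\).  The complement of \(Y_r\) has codimension at
least two.  Hence \(Y_r\) is simply connected and \(X_\lambda=Y_r\).
Moreover, a flat bundle on \(Y_r\) extends uniquely to \(V\), because
its direct image is a \(\D\)-module finitely generated over \(A\).

Let \(P\) be a simple flat bundle of rank \(e\) on \(V\).  Then
\(M=L(\lambda)\otimes_AP\) is a \(\g\)-lattice in \(T_\lambda(P)\).
The connection \(P\) is trivial over \(\C[[V]]\), so
\(J(M)\simeq L(\lambda)^{\oplus e}\).  This module has no nonzero
torsion quotient.  As \(M/S(\lambda,P)\) is torsion,
Lemma~\ref{lem:jacquet}(ii) gives \(M=S(\lambda,P)\).  By
Lemma~\ref{lem:jacquet}(iii), \(M\) is free if and only if
\(N(\lambda)\) is simple.  Finally, \(J(M)\) determines \(\lambda\),
and then \(P\) is determined by Theorem~\ref{thm:main}, applied to a
set \(\Lambda_0\) containing \(\lambda\).
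\end{proof}

Now let the grading be of tube type, and let \(Y_\lambda=Y_r\).  The
differential module
\[
 Q^\sharp=
 \begin{cases}
  K\Delta^{\kappa_\lambda},&\kappa_\lambda\notin\Z,\\
  K\oplus K\log\Delta,&\kappa_\lambda\in\Z,
 \end{cases}
\]
satisfies \((\mathrm H_\lambda)\).  Let \(L^\sharp(\lambda)\) be the
smallest \(\g\)-lattice in \(L[Q^\sharp]\).

\begin{theorem}\label{thm:tube-free}
Let \(P\) be simple and admissible, and let \(\tau\) be the monodromy
of \(\pi_*P\).  Then \(S(\lambda,P)\) is free over \(A\) if and only
if both of the following hold.
\begin{enumerate}
\item If \(\tau\) has a Jordan block of size one with eigenvalue
\(1\), then \(N(\lambda)\) is simple.
\item If \(\tau\ne1\), then \(L^\sharp(\lambda)\) is free over \(A\).
\end{enumerate}
\end{theorem}

\begin{proof}
Put \(M=S(\lambda,P)\) and \(Q=\pi_*P\).  The module \(J(M)\) is
torsion-free.  If it had a nonzero torsion quotient \(N\), the map
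\(M\to\widehat N\) would have dense image and so be injective.  This
is impossible because \(M\) is torsion-free.  Hence \(J(M)\) is the
smallest \(\g\)-lattice in \(K\otimes_AJ(M)\).

By (O3), \(\pi_1(Y_r)\simeq\Z\) is generated by a loop around \(Z\).
By \eqref{eq:hecke}, each Jordan block of \(\tau\) is the monodromy of
\(K\) or of \(Q^\sharp\).  Let
\(Q_\tau=K^{\oplus a}\oplus(Q^\sharp)^{\oplus b}\) have monodromy
\(\tau\), and regard it as a flat bundle on \(Y_r\).  Then \(Q\) and
\(Q_\tau\) are analytically isomorphic on \(Y_r\).  Both are regular
singular along \(Z\), so the isomorphism is meromorphic along \(Z\)
\cite[Chapter~II, \S4]{Deligne}.  They therefore become isomorphic
over \(\C[[V]][\Delta^{-1}]\).

By Lemma~\ref{lem:lattice}, \(M\subset L\otimes_A\Gamma(Y_r,Q)\).
Tensoring with \(\C[[V]]\) and taking \(z\)-finite vectors gives an
embedding of \(J(M)\) in \(L\otimes_A\Gamma(Y_r,Q_\tau)\).  Hence
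\[
 K\otimes_AJ(M)\subset L[Q_\tau].
\]
If \(K'=K\), the two sides have the same dimension.  Smallest lattices
commute with direct sums, so
\[
 J(M)\simeq L(\lambda)^{\oplus a}\oplus L^\sharp(\lambda)^{\oplus b},
\]
and Lemma~\ref{lem:jacquet}(iii) gives the result.

If \(K'\ne K\), then \(K_-\simeq K\Delta^{1/2}\) and
\(L[K_-]\simeq\LL\).  Proposition~\ref{prop:tube}(i) forces
\(\kappa_\lambda\in\frac12+\Z\).  So \(Q^\sharp\simeq K_-\) and
\(L^\sharp(\lambda)\simeq L(\lambda)\).  Thus \(L[Q_\tau]\) is a sum
of copies of \(\LL\), and \(J(M)\) is a sum of copies of
\(L(\lambda)\).  Also \(\tau\ne1\), because \(Q\otimes K_-\simeq Q\).
Hence (i) and (ii) together say that \(L(\lambda)\) is free, which is
equivalent to the freeness of \(M\).
\end{proof}

If \(\kappa_\lambda\notin\Z\), then \(L^\sharp(\lambda)\) is simple
and locally \(z\)-finite.  It is therefore a highest weight module,
and condition (ii) is again decided by Jantzen's criterion.  If
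\(\kappa_\lambda\in\Z\), condition (ii) concerns a single module of
finite length that does not depend on \(P\).  We do not list the
weights for which that module is free.

\subsection{Ranks and examples}

If \(Y_\lambda=Y_r\), the definition of \(T_\lambda\) gives
\[
 \rk_AS(\lambda,P)=\rk_AL(\lambda)\cdot\rk P .
\]
Let \(\mu\) be a character of \(\lv\) with \(N(\mu)\) simple.  The
argument for Corollary~\ref{cor:free} shows, in tube type as well,
that \(N(\mu)\otimes_AP\) is simple and free for every simple flat
bundle \(P\) on \(V\).  The flat line bundles \(Ae^f\), \(f\in A\),
give the simple rank-one modules of \cite{Nilsson2019,CTZ}.  For
\(e\ge2\), the equation \(\partial_1^ey=x_1y\) is irreducible, since
its slope at infinity has denominator \(e\).  Its pullback to \(V\)
gives a simple free module of rank \(e\).  So every rank occurs for
every abelian nilradical.

In tube type there are further free modules.  Let
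\(\kappa=\kappa_\mu\notin\Z\), and let \(P\) be the pullback under
\(\Delta\) of the equation
\[
 \theta(\theta-\kappa)y=uy,\qquad\theta=u\frac d{du}.
\]
This equation has slope \(1/2\) at infinity and is irreducible.
Restriction to a line on which \(\Delta\) is a coordinate shows that
\(P\) is simple.  Its exponents along \(Z\) are \(0\) and \(\kappa\),
so it is admissible.  By \eqref{eq:bessel},
\(A\Delta^\kappa\simeq N(\mu^\sharp)\), where
\(\mu^\sharp(\alpha^\vee)=\mu(\alpha^\vee)-2\kappa\).  For \(\mu\)
outside a countable set, both \(N(\mu)\) and \(N(\mu^\sharp)\) are
simple.  Then \(S(\mu,P)\) is free of rank two, with Jacquet module
\(N(\mu)\oplus N(\mu^\sharp)\).  The two summands are not isomorphic,
so Corollary~\ref{cor:free} fails in tube type.

Double covers do occur.  Let \(\g=\mathfrak{sp}_4\) act on the
polynomials on \(2\times2\) matrices by the oscillator representation
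that commutes with \(\mathrm O_2\).  Then \(A\) is the ring of
\(\mathrm O_2\)-invariants, and the space \(L\) of polynomials of
weight one for \(\mathrm{SO}_2\) is a simple highest weight module
\cite{KV}.  It is a module over the ring \(A[\det]\) of
\(\mathrm{SO}_2\)-invariants, and \(\g\) acts on it by differential
operators over this ring.  A \(K\)-linear differential operator over
the finite extension \(K(\det)\) is \(K(\det)\)-linear.  Hence
\(K(\det)\subset C'\), and \(X_\lambda\to Y_\lambda\) has degree two.

\end{document}
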